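\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\hyb}{\textsc{Hybrid $k$-Clustering}}
\newcommand{\kmed}{\textsc{$k$-Median}}
\newcommand{\kcen}{\textsc{$k$-Center}}
\newcommand{\kmeans}{\textsc{$k$-Means}}

\title{Optimal and Deterministic Parameterized Approximation Schemes\\ for Hybrid Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
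\maketitle

\begin{abstract}
\hyb{} asks for $k$ balls of radius $r$ that minimize the total distance from $n$ given points to their union. It contains both \kmed{} and \kcen{}. Gadekar and Inamdar [STACS 2025] gave a randomized $(1+\eps,1+\eps)$-bicriteria approximation in $\R^d$ with running time $2^{O(k\log k\cdot\eps^{-5}\log^2(1/\eps))}n^{O(1)}$, and asked whether randomness can be avoided.

We determine the optimal dependence on $k$ and $\eps$, and we attain it without randomness. Our algorithm runs in time $k^{O(k/\eps)}n^{1+o(1)}d$. We show that time $k^{o(k/\eps)}\poly(n,d)$ would refute the Exponential Time Hypothesis, already for \kcen{}. The algorithm extends to every fixed power of the distances. In particular, it gives deterministic $(1+\eps)$-approximations for Euclidean \kmed{} and \kmeans{} within the same time bound. For \kmed{}, the best previous exponent was $\widetilde O(k/\eps^2)$, even with randomization. We also give a deterministic approximation scheme for finite metrics of bounded algorithmic scatter dimension.
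\end{abstract}

\section{Introduction}

Center-based clustering is hard to approximate arbitrarily well in polynomial time when the dimension is large. A long line of work therefore studies approximation schemes whose running time may be exponential in the number of clusters $k$ and in $1/\eps$, but in nothing else. For Euclidean \kcen{}, B\u{a}doiu and Clarkson~\cite{BC} achieve time $k^{O(k/\eps)}nd$. For \kmeans{}, randomized time $2^{\widetilde O(k/\eps)}\poly(n,d)$ is known~\cite{FMS}. For \kmed{}, the best bound is $2^{\widetilde O(k/\eps^2)}\poly(n,d)$, also randomized; see the recent account in~\cite{KM}. Abbasi et al.~\cite{Abbasi} treat all monotone norm objectives in a single framework, at the price of a higher power of $1/\eps$.

Fomin et al.~\cite{Fomin} introduced \hyb{}, which interpolates between \kmed{} and \kcen{}. An instance $\mathcal I$ consists of a set $P$ of $n$ clients and a set $\F$ of facilities in a metric space, an integer $k$, and a radius $r\ge0$. A solution is a tuple $X=(x_1,\dots,x_k)\in\F^k$, and its cost is
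\[
\cost_r(X)=\sum_{p\in P}\max\{\dist(p,X)-r,\,0\}.
\]
We write $\OPT_r$ for the minimum cost. In the Euclidean case $\F=\R^d$. Taking $r=0$ gives \kmed{}, and deciding whether $\OPT_r=0$ is \kcen{}. A solution is a \emph{$(1+\eps,1+\eps)$-bicriteria approximation} if $\cost_{(1+\eps)r}(X)\le(1+\eps)\OPT_r$. Throughout, $k\ge2$ and $\eps\in(0,1)$.

Fomin et al.\ compute such a solution in time $2^{(kd/\eps)^{O(1)}}n^{O(1)}$. Gadekar and Inamdar~\cite{GI} removed the dimension from the exponent by building on~\cite{Abbasi}. Their randomized algorithm takes time $2^{O(k\log k\cdot\eps^{-5}\log^2(1/\eps))}n^{O(1)}$, which to our knowledge is the best known. This is far from the bounds for the special cases, and it suggests a first question.

\begin{quote}
\textbf{Question 1.} What is the optimal dependence on $k$ and $\eps$ for Euclidean \hyb{}?
\end{quote}

We answer it up to the constant in the exponent. First, the hybrid problem can be solved as fast as \kcen{}.

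\begin{theorem}[Euclidean spaces]\label{thm:main}
A deterministic algorithm computes a $(1+\eps,1+\eps)$-bicriteria approximation for \hyb{} in $\R^d$ in time $k^{O(k/\eps)}\cdot n^{1+o(1)}d$.
\end{theorem}

Second, neither the factor $k/\eps$ nor the factor $\log k$ in the exponent can be reduced. Recall that the Exponential Time Hypothesis (ETH)~\cite{IP} asserts that, for some $s>0$, 3-SAT on $N$ variables cannot be decided in time $O(2^{sN})$.

\begin{theorem}[Lower bound]\label{thm:lower}
Assume ETH. There is a constant $c>0$ such that no algorithm running in time $k^{ck/\eps}\poly(n,d)$ finds a solution with $\cost_{(1+\eps)r}(X)=0$ on all Euclidean instances with $\OPT_r=0$. This remains true if $k\ge 2$ is fixed, and also if $\eps\le10^{-5}$ is fixed.
\end{theorem}

Thus the lower bound applies however much the cost may be violated. It also shows that the \kcen{} algorithm of~\cite{BC} is optimal.

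Theorem~\ref{thm:main} is new already for $r=0$. Following~\cite{CKSS}, Karthik and Minzer~\cite{KM} showed under Almost ETH that \kmed{} and \kmeans{} have no $(1+\eps)$-approximation in time $2^{(k/\eps)^{1-\beta}}\poly(n,d)$ for any constant $\beta>0$, when $k$ is sufficiently larger than $1/\eps$. For \kmed{} this left the exponent of $1/\eps$ between $1$ and $2$. Theorem~\ref{thm:main} shows that it is $1$. In Section~\ref{sec:powers} we extend the algorithm to every fixed power of the distances, which covers \kmeans{}.

We next turn to a question raised in the conclusion of~\cite{GI}.

\begin{quote}
\textbf{Question 2.} Can the approximation scheme for \hyb{} be made deterministic?
\end{quote}

Theorem~\ref{thm:main} settles this in $\R^d$. For comparison, the deterministic scheme of Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS} for \kmed{} and \kmeans{} takes time $2^{k^2\log^3k/\eps^{O(1)}}\poly(n,d)$. The main theorem of~\cite{GI} covers, more generally, all metrics of bounded algorithmic scatter dimension (see Section~\ref{sec:background}). In metrics of bounded scatter dimension, Bhore, Gadekar and Inamdar~\cite{BGI} obtain deterministic schemes for \textsc{$(k,z)$-Clustering} problems whose coresets can be built deterministically. We handle the hybrid objective, and we need no coreset.

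\begin{theorem}[Finite metrics]\label{thm:scatter}
Consider a class of finite metrics whose algorithmic $\eps$-scatter dimension is at most $\lambda(\eps)$. On this class, a deterministic algorithm computes a $(1+\eps,1+\eps)$-bicriteria approximation in time $L^{O(L)}|\mathcal I|^{O(1)}$, where $L=\frac k\eps\log(\frac2\eps)\lambda(\frac\eps{40})$.
\end{theorem}

By the bounds on $\lambda$ in~\cite{Abbasi,BP}, this covers doubling metrics, bounded treewidth metrics, and metrics of proper minor-closed graph classes. Together with Theorem~\ref{thm:main}, it answers Question~2 for every class of spaces listed in~\cite{GI}. Here the gain is determinism and not speed. The exponent may exceed the one stated in~\cite{GI} by a factor $O(\log(2/\eps)\log(2\lambda))$, which does not depend on $k$.

\subsection{Technical Overview}

Fix an optimal solution $O=(o_1,\dots,o_k)$. Like~\cite{Abbasi,GI}, we repeatedly sample a client with probability proportional to its current distance, guess its cluster $i$, and update $x_i$. We differ in how we update the center and how we measure progress.

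\medskip\noindent\textbf{Two scales per cluster.}
The analysis in~\cite{GI} charges separately for each distance scale at which a client may be sampled. We split each optimal cluster into an inner part, at distance less than $4r$ from its center, and an outer part. (Gadekar and Inamdar also distinguish near and far clients, relative to the current solution.) If $X$ is not yet good enough, then some part is served worse than in $O$ \emph{on average}. Jensen's inequality lets us describe that part by one number $a$, however many scales it really contains.

\medskip\noindent\textbf{A bounded potential.}
As in~\cite{BC}, we move $x_i$ a short distance towards the sampled client. Progress is slowest when $\|x_i-o_i\|\approx\sqrt\eps\,a$, where one step shrinks this distance by a factor $1-\Theta(\eps)$. It is much faster at both larger and smaller distances. This allows us to define a potential $K(X,O)$ that always lies in $[k^{-O(k/\eps)},1]$, and whose expectation triples in every step until $X$ is good enough.

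\medskip\noindent\textbf{Derandomization.}
We choose $K$ to be a positive definite kernel. Then the expected potential is a linear functional of the mean of the current distribution in a Hilbert space. Kernel herding~\cite{CWS,BLO} approximates this mean deterministically with few solutions, and so preserves the expected potential \emph{without knowing $O$}. We can therefore follow all random choices at once and thin the population after each step. Herding has been used in a similar way for resampling in particle filters~\cite{LLB}.

\medskip\noindent\textbf{The lower bound.}
We let a \kcen{} solution distribute $\Theta(k/\eps)$ elements among its $k$ centers, so that each element stores $\Omega(\log k)$ bits. A single client can then test a constraint on three elements.

\section{Background on Kernels and Scatter Dimension}\label{sec:background}

Running times in $\R^d$ count arithmetic operations, comparisons and roots. Logarithms are to base $2$.

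A function $K$ on $\Omega\times\Omega$ is a \emph{positive definite kernel} if $K(X,Y)=\langle\varphi(X),\varphi(Y)\rangle$ for some map $\varphi$ from $\Omega$ to a Hilbert space. Such kernels are closed under products, nonnegative combinations and pointwise limits. Schoenberg~\cite{Sch} proved that $e^{-\gamma\|x-y\|}$ is positive definite on $\R^d$ for all $d$ and all $\gamma\ge0$. For $s>0$ and $\rho\ge0$ define
\[
\kappa_s(\rho)=\frac12+\frac12\cdot\frac{s}{s+\rho}=\frac12+\frac12\int_0^\infty e^{-u}e^{-u\rho/s}\,du .
\]
Then $\kappa_s(\|x-y\|)$ is positive definite. The function $\kappa_s$ is decreasing, has values in $(\frac12,1]$, and satisfies $\kappa_s(0)=1$.

The next lemma combines herding~\cite{CWS,BLO} with merge-and-reduce~\cite{BS}. We include the short proof.

\begin{lemma}[Thinning]\label{lem:thin}
Let $K$ be a positive definite kernel with $K(X,X)=1$ for all $X$. Let $\nu$ be a distribution on at most $JM$ elements, where $J\ge2$. Using $O(JM^2)$ kernel evaluations and arithmetic operations, one can deterministically find a distribution $\nu'$ on at most $M$ of these elements such that, for every $Y\in\Omega$,
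\[
\bigl|\E_{X\sim\nu}K(X,Y)-\E_{X\sim\nu'}K(X,Y)\bigr|\le\lceil\log J\rceil/\sqrt M .
\]
\end{lemma}
\begin{proof}
Since $\|\varphi(Y)\|=1$, it suffices to bound the distance between the means of $\varphi$ under $\nu$ and $\nu'$.

Suppose first that the support has size at most $2M$, and let $\bar\varphi=\E_\nu\varphi$. Put $v_0=0$ and $v_j=v_{j-1}+\varphi(X_j)-\bar\varphi$, where $X_j$ is an element of the support that minimizes $\|v_j\|$. Drawing $X_j$ from $\nu$ would give $\E\|v_j\|^2\le\|v_{j-1}\|^2+1$. Hence $\|v_M\|^2\le M$, and the uniform distribution on $X_1,\dots,X_M$ has its mean within $1/\sqrt M$ of $\bar\varphi$. Given the Gram matrix, each choice takes $O(M)$ operations.

In general, split the support into $J$ groups of size at most $M$, and merge them along a binary tree of depth $\lceil\log J\rceil$. At each node, thin the union of the two children as above, keeping its total mass. The nodes of one level have total mass at most $1$, so each level adds an error of at most $1/\sqrt M$.
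\end{proof}

The following notion is needed only for Theorem~\ref{thm:scatter}.

\begin{definition}[Algorithmic scatter dimension~\cite{Abbasi}]\label{def:scatter}
A \emph{request} is a pair $(p,\delta)\in P\times\R_{>0}$. A \textsc{Ball Intersection} algorithm $\mathcal C$ takes a set $Q$ of requests and a number $\eta>0$. It runs in polynomial time, and it either fails or returns $x\in\F$ with $\dist(p,x)\le(1+\eta)\delta$ for all $(p,\delta)\in Q$. It may fail only if no facility satisfies $\dist(p,x)\le\delta$ for all requests.

A \emph{$(\mathcal C,\eta)$-scattering} is a sequence of triples $(x_j,p_j,\delta_j)$ such that $x_j=\mathcal C(\{(p_l,\delta_l):l<j\},\eta/2)$ for $j\ge2$, and $\dist(x_j,p_j)>(1+\eta)\delta_j$ for all $j$. A class of metrics has algorithmic $\eta$-scatter dimension at most $\lambda(\eta)\ge1$ if, for some deterministic $\mathcal C$, no $(\mathcal C,\eta)$-scattering has more than $\lambda(\eta)$ triples with the same radius $\delta_j$.
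\end{definition}

\section{Bicriteria FPT Approximation Scheme}\label{sec:alg}

\subsection{Algorithm}\label{sec:description}

We may assume $k\le n$. Let $r'=(1+\eps)r$. For the current solution $X$ we write
\[
d_p=\dist(p,X),\qquad S=\{p\in P:d_p>r'\},\qquad Z=\sum_{p\in S}d_p .
\]
If $S$ is empty, then $\cost_{r'}(X)=0$ and we return $X$ at once. Otherwise let $\mu$ be the distribution on $S$ with $\mu(p)=d_p/Z$.

\paragraph{Initialization.}
Pick $k$ clients by farthest-first traversal~\cite{Gon}, and replace each by a nearest facility. Call the resulting solution $X_0$, and let $R=\max_p\dist(p,X_0)$. It is well known that $R\le3\max_p\dist(p,X)$ for every solution $X$. If $R=0$ we return $X_0$. Otherwise let
\[
\mathcal A=\Bigl\{2^j\tfrac{R}{4kn}:\ j=0,1,\dots,\lceil\log(6kn^2)\rceil\Bigr\}.
\]
A \emph{scale table} is a tuple $(a_1,\dots,a_k)\in\mathcal A^k$. The \emph{two scales of $i$} are $a_i$ and $4r$. If $r=0$, we take $a_i$ twice.

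\paragraph{The kernel.}
Let $C$ be a large absolute constant and $\alpha=\lceil C\eps^{-1}\log k\rceil$. For a fixed scale table, define
\[
K(X,X')=\prod_{i=1}^k\ \prod_{a\text{ a scale of }i}\kappa_{\sqrt\eps\,a}\bigl(\|x_i-x_i'\|\bigr)^{\alpha}.
\]
This is a positive definite kernel on solutions. It satisfies $K(X,X)=1$ and $4^{-k\alpha}\le K\le1$.

\paragraph{A random move.}
Choose $i\in[k]$ uniformly, and perform one of the following operations, each with probability $\frac13$.
\begin{itemize}
\item \emph{Copy.} Choose $i'\in[k]$ uniformly, and set $x_i\gets x_{i'}$.
\item \emph{Jump.} Draw $p\sim\mu$, and set $x_i\gets p$. (This is distance sampling as in~\cite{AV}.)
\item \emph{Step.} Draw $p\sim\mu$, and choose one of the two scales $a$ of $i$ uniformly. Choose an integer $j\ge0$ with $2^j\le512/\eps$, taking each value with probability $2^{-j-1}$ and giving the remaining probability to $j=0$. Set
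\[
x_i\gets x_i+\frac{2^j\eps a}{64}\cdot\frac{p-x_i}{\|p-x_i\|}.
\]
\end{itemize}
A move has at most $J=O(kn\log(2/\eps))$ outcomes. Let $M=16^{k\alpha}\lceil\log J\rceil^2$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.} Approximation scheme for \hyb{} in $\R^d$.
\begin{enumerate}
\item For every scale table, let $\nu_0$ be the point mass on $X_0$, and for $l=0,1,\dots,2k\alpha$:
\begin{enumerate}
\item Record all solutions in the support of $\nu_l$.
\item Compute explicitly the distribution obtained by drawing $X\sim\nu_l$ and applying a random move to it.
\item Thin this distribution to at most $M$ solutions by Lemma~\ref{lem:thin}. Call the result $\nu_{l+1}$.
\end{enumerate}
\item Return a recorded solution that minimizes $\cost_{r'}$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Analysis}

Fix an optimal solution $O$, and let $G=\OPT_r$ and $d_p^*=\dist(p,O)$. Partition $P$ into clusters $C_1,\dots,C_k$ by assigning every client to a nearest center of $O$. Call a solution $X$ \emph{bad} if $\cost_{r'}(X)>(1+\eps)G$.

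The \emph{outer part} of $C_i$ is $T_i=\{p\in C_i:d_p^*\ge4r\}$. When it is nonempty, let $\bar d_i=\avg_{p\in T_i}d_p^*$. A scale table is \emph{correct} if
\[
\bar d_i\le a_i\le\max\{2\bar d_i,\ G/(kn)\}\qquad\text{whenever }T_i\neq\emptyset .
\]
The analysis rests on two lemmas. The first is proved in Section~\ref{sec:time}, and the second in Sections~\ref{sec:deficit} and~\ref{sec:drift}.

\begin{lemma}\label{lem:time}
A correct scale table exists, and Algorithm 1 runs in time $k^{O(k/\eps)}n^{1+o(1)}d$.
\end{lemma}

\begin{lemma}\label{lem:drift}
Suppose that the scale table is correct and $X$ is bad. If $X'$ is obtained from $X$ by a random move, then $\E\,K(X',O)\ge3K(X,O)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a correct scale table, and suppose that every solution recorded for it is bad. Let $\Psi_l=\E_{X\sim\nu_l}K(X,O)$, so that $4^{-k\alpha}\le\Psi_l\le1$. By the choice of $M$, the error in Lemma~\ref{lem:thin} is at most $4^{-k\alpha}$. Lemma~\ref{lem:drift} therefore gives $\Psi_{l+1}\ge3\Psi_l-4^{-k\alpha}\ge2\Psi_l$. Hence $\Psi_{2k\alpha+1}\ge2$, a contradiction. The running time is given by Lemma~\ref{lem:time}.
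\end{proof}

Exact real arithmetic is not essential. By increasing $C$, the factor $3$ in Lemma~\ref{lem:drift} can be replaced by any constant, which absorbs the rounding of centers and probabilities. The greedy choice in Lemma~\ref{lem:thin} likewise tolerates a constant additive error in $\|v_j\|^2$.

\subsubsection{Bounding the running time}\label{sec:time}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Suppose that $T_i\ne\emptyset$, and let $R^*=\max_pd_p^*$. Then $R^*\ge4r$, so
\begin{equation}\label{eq:range}
R/4\le\tfrac34R^*\le R^*-r\le G\le\cost_r(X_0)\le nR .
\end{equation}
Thus the least element of $\mathcal A$ is at most $G/(kn)$, and the largest is at least $\frac32nR\ge R^*\ge\bar d_i$. The least element of $\mathcal A$ that is at least $\bar d_i$ is therefore a correct choice of $a_i$.

There are $(\log n)^k2^{O(k)}$ tables, and each is used for $2k\alpha+1$ rounds. A round takes $O(JM^2k(d+\alpha))$ operations. As $M=k^{O(k/\eps)}\log^2n$, the total is $k^{O(k/\eps)}nd(\log n)^{k+O(1)}$. Finally, we use the standard bound
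\begin{equation}\label{eq:log}
(\log n)^h\le h^{2h}n^{o(1)}\qquad(h\ge1),
\end{equation}
which follows by considering $h\le\sqrt{\log n}$ and $h>\sqrt{\log n}$ separately.
\end{proof}

\subsubsection{Finding a badly served part}\label{sec:deficit}

Let $y_p=\max\{d_p,r'\}$. The next lemma holds in every metric space.

\begin{lemma}\label{lem:part}
Suppose that the scale table is correct and $X$ is bad. Then there are an index $i$, a scale $a$ of $i$, and a nonempty set $T\subseteq C_i$ with the following properties, where $\Gamma=\avg_{p\in T}(y_p-d_p^*)$ and $\rho_0=\dist(o_i,X)$.
\begin{enumerate}
\item[(a)] $\avg_{p\in T}d_p^*\le a$.
\item[(b)] $\Gamma\ge\eps a/16$.
\item[(c)] $|T|\,\Gamma\ge\eps Z/(8k)$.
\item[(d)] Every $p\in T\setminus S$ satisfies $d_p^*\ge2y_p$.
\item[(e)] Every $p\in T$ satisfies $y_p-d_p^*\le\rho_0$. In particular, $\Gamma\le\rho_0$.
\end{enumerate}
\end{lemma}
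\begin{proof}
Call $(S\cap C_i)\setminus T_i$ the \emph{inner part} of $C_i$. Let $U$ be the disjoint union of all $2k$ inner and outer parts, and let $Y=\sum_{p\in U}y_p$. Since $U\supseteq S$ and $X$ is bad,
\begin{equation}\label{eq:Y}
Y=\cost_{r'}(X)+r'|U|>(1+\eps)(G+r|U|)\ge(1+\eps)\sum_{p\in U}d_p^* .
\end{equation}
Hence $\sum_{p\in U}(y_p-d_p^*)>\eps Y/2$. By averaging, one of the $2k$ parts, say $T\subseteq C_i$, satisfies
\begin{equation}\label{eq:guilty}
\sum_{p\in T}(y_p-d_p^*)>\frac\eps4\sum_{p\in T}y_p+\frac{\eps Y}{8k}.
\end{equation}
In particular, $T\neq\emptyset$. Property (c) follows from $Y\ge Z$.

If $T$ is an inner part, then $r>0$, and we take $a=4r$. Properties (a) and (d) are immediate. Property (b) follows from~\eqref{eq:guilty}, because $y_p\ge r$.

If $T=T_i$, we take $a=a_i$, and (a) holds by correctness. By~\eqref{eq:guilty}, the average of $y_p$ over $T$ exceeds $\bar d_i$, so $\Gamma\ge\eps\bar d_i/4$. Since $Y\ge G$, we also have $\Gamma\ge\eps G/(8kn)$. Together these give (b). For $p\in T\setminus S$ we have $d_p^*\ge4r\ge2r'=2y_p$, which is (d).

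Finally, (e) is the triangle inequality for $p\in S$, and it follows from (d) for $p\notin S$.
\end{proof}

\subsubsection{Bounding the expected gain}\label{sec:drift}

We now prove Lemma~\ref{lem:drift}. Take $i,a,T,\Gamma,\rho_0$ from Lemma~\ref{lem:part}, and put
\[
\rho=\|x_i-o_i\|,\qquad s=\sqrt\eps\,a,\qquad t=\rho/s,\qquad \omega=\frac{(s+\rho)^2}{s\rho}=t+2+\frac1t .
\]
Note that $\rho\ge\rho_0\ge\Gamma\ge\eps a/16>0$. Suppose that a move changes $x_i$ so that its distance to $o_i$ becomes $\rho'\le\rho$. Let
\[
\Delta=\frac s{s+\rho'}-\frac s{s+\rho}\ \ge\ \frac{\rho-\rho'}{\rho\,\omega}.
\]
Then $\kappa_s(\rho')/\kappa_s(\rho)\ge1+\Delta/2\ge2^{\Delta/2}$, and no factor of $K(X,O)$ decreases. Consequently,
\begin{equation}\label{eq:gain}
K(X',O)\ge k^{C\Delta/(2\eps)}\,K(X,O).
\end{equation}
Since $K$ is positive, we may ignore all moves other than those named below.

\paragraph{Case 1: $\rho>8a$.}
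If $\rho_0\le4a$, then with probability at least $1/(3k^2)$ we copy to $x_i$ a center nearest to $o_i$. This gives $\rho'\le4a$.

Otherwise $\rho_0>4a$. By (a), at least half of the clients $p\in T$ have $d_p^*\le2a$. Each of them has $d_p\ge\rho_0-2a>\rho_0/2>d_p^*$, and so lies in $S$ by (d). By (e) and (c), their total $\mu$-measure is at least $|T|\rho_0/(4Z)\ge\eps/(32k)$. So with probability at least $\eps/(96k^2)$, the center $x_i$ jumps to one of them, and $\rho'\le2a$.

In both situations,
\[
\Delta\ge\frac{4as}{(s+4a)(s+8a)}\ge\frac{4\sqrt\eps}{45}.
\]

\paragraph{Case 2: $\rho\le8a$ and $\rho_0\le\rho/2$.}
Here $\sqrt\eps/16\le t\le8/\sqrt\eps$, so $\omega\le26/\sqrt\eps$. With probability at least $1/(3k^2)$, a copy gives $\rho'\le\rho/2$. Then $\Delta\ge1/(2\omega)\ge\sqrt\eps/52$.

\medskip
In Cases 1 and 2, inequality~\eqref{eq:gain} shows that the expected potential is multiplied by at least $\frac{\eps}{96k^2}\,k^{C/(104\sqrt\eps)}$. For a large enough absolute constant $C$, this is at least $3$ for all $k\ge2$ and $\eps\in(0,1)$.

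\paragraph{Case 3: $\rho\le8a$ and $\rho_0>\rho/2$.}
This is the main case. For $p\in T$ define
\[
b_p=\frac{\rho^2}{8(d_p^*+\rho)}\le\frac\rho8,\qquad e_p=y_p-d_p^*+b_p .
\]
Let $\Lambda=\avg_{p\in T}e_p$. By Jensen's inequality, (a) and (b),
\begin{equation}\label{eq:Lambda}
\Lambda\ge\Gamma+\frac{\rho^2}{8(a+\rho)}\ge\frac{\eps a}{16}+\frac{\rho^2}{72a}.
\end{equation}
We call the clients in $W=\{p\in T:e_p\ge\Lambda/2\}$ \emph{witnesses}. By (c),
\begin{equation}\label{eq:W}
\sum_{p\in W}e_p\ge\frac{|T|\Lambda}2\ge\frac{|T|\Gamma}2\ge\frac{\eps Z}{16k}.
\end{equation}
The following claim says that a witness can be sampled, and that it points towards $o_i$.

\begin{claim}\label{cl:witness}
Every $p\in W$ lies in $S$ and satisfies $d_p^*<\frac53d_p$ and $d_p^*+\rho<7d_p$. Moreover,
\[
\ell_p:=\Bigl\langle o_i-x_i,\ \frac{p-x_i}{\|p-x_i\|}\Bigr\rangle\ge\max\{e_p/2,\ b_p\}.
\]
\end{claim}
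\begin{proof}
From $e_p>0$ we get $d_p^*<y_p+\rho/8$. Therefore
\[
\rho/2<\rho_0\le d_p^*+y_p<2y_p+\rho/8 .
\]
This gives $\rho<\frac{16}3y_p$, and in turn $d_p^*<\frac53y_p$. By (d) we have $p\in S$, so $y_p=d_p$. The first sentence follows.

Let $D=\|p-x_i\|$ and $g=D-d_p^*$. Since $D\ge d_p$, we have $g\ge e_p-b_p>-\rho/8$. By the triangle inequality, $g\le\rho$. The law of cosines gives
\[
\ell_p=\frac{D^2+\rho^2-(d_p^*)^2}{2D}=g+\frac{\rho^2-g^2}{2D}.
\]
If $g\le\rho/2$, then $\rho^2-g^2\ge\frac34\rho^2$. As $D\le d_p^*+\rho$, we obtain $\ell_p\ge g+3b_p\ge e_p+2b_p$. If $g>\rho/2$, then $\ell_p\ge g\ge b_p$, and also $\ell_p\ge(g+b_p)/2\ge e_p/2$.
\end{proof}

For $p\in W$ let $\theta_p=\ell_p/(\sqrt\eps\,\rho)$. By Claim~\ref{cl:witness},
\[
\mu(p)\,\theta_p^2\ge\frac{d_p^*+\rho}{7Z}\cdot\frac{b_pe_p}{2\eps\rho^2}=\frac{e_p}{112\,\eps Z}.
\]
Summing over $W$ and using~\eqref{eq:W}, we get
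\begin{equation}\label{eq:mass}
\sum_{p\in W}\mu(p)\,\theta_p^2\ge\frac1{1792k}.
\end{equation}
Next, $\ell_p\ge\Lambda/4$ and $\theta_p=\ell_p/(t\eps a)$. So~\eqref{eq:Lambda} yields
\begin{equation}\label{eq:theta}
\ell_p\ge\frac{\eps a}{64},\qquad \theta_p\ge\frac1{64t}+\frac t{288}\ge\frac\omega{576}\ge\frac1{144}.
\end{equation}

For each witness $p$, consider the step of $x_i$ towards $p$ whose length $h=2^j\eps a/64$ lies in $(\ell_p/2,\ell_p]$. This step is available, because $\eps a/64\le\ell_p\le\rho\le8a$. By~\eqref{eq:theta}, we have $2^j\le64t\theta_p\le18432\,\theta_p^2$. So this step is made with probability at least
\[
\frac{\mu(p)2^{-j}}{12k}\ge\frac{\mu(p)}{221184\,k\,\theta_p^2}.
\]
After the step, $\rho'^2=\rho^2-2h\ell_p+h^2\le\rho^2-\frac34\ell_p^2$. Hence $(\rho-\rho')/\rho\ge\frac38\ell_p^2/\rho^2=\frac38\eps\theta_p^2$, and by~\eqref{eq:theta},
\[
\Delta\ge\frac{3\eps\theta_p^2}{8\omega}\ge\frac{\eps\theta_p}{1536}.
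\]
Choose $C$ so large that $k^{C\theta/3072}\ge2^{31}k^2\theta^4$ for all $k\ge2$ and $\theta\ge1/144$. Then~\eqref{eq:gain} and~\eqref{eq:mass} give
\[
\frac{\E\,K(X',O)}{K(X,O)}\ge\sum_{p\in W}\frac{\mu(p)\,k^{C\theta_p/3072}}{221184\,k\,\theta_p^2}\ge\frac{2^{31}k}{221184}\sum_{p\in W}\mu(p)\,\theta_p^2\ge3 .
\]
This completes the proof of Lemma~\ref{lem:drift}.\qed

\section{Extensions of the Approximation Scheme}

\subsection{Powers of distances}\label{sec:powers}

In \textsc{Hybrid $(k,z)$-Clustering}~\cite{Fomin}, a client pays $\phi(\dist(p,X))$, where $\phi(u)=\max\{u-r,0\}^z$. The case $z=2$, $r=0$ is \kmeans{}. The lower bound of Theorem~\ref{thm:lower} holds for every $z$, since it concerns only instances of cost zero.

\begin{theorem}\label{thm:powers}
For every fixed $z\ge1$, Theorem~\ref{thm:main} holds for \textsc{Hybrid $(k,z)$-Clustering}, with constants depending on $z$.
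\end{theorem}
\begin{proof}
Assume $z>1$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive factors that depend only on $z$. Let $G=\sum_p\phi(d_p^*)$ be the optimal cost, and let $\hat y_p=y_p/(1+\eps)\ge r$. We now call $X$ bad if $\sum_p\phi(\hat y_p)>G$. Any other solution has cost at most $(1+\eps)^zG$ with radius $r'$, which suffices after rescaling $\eps$.

We change Algorithm 1 in three places.
\begin{itemize}
\item For $p\in S$ let $v_p=(\hat y_p-r)^{z-1}$. We use $Z=\sum_{p\in S}v_pd_p$ and $\mu(p)=v_pd_p/Z$. Note that $Z>G$ when $X$ is bad.
\item The set $\mathcal A$ consists of the numbers $2^jR$, $j\in\mathbb Z$, in the interval $[2^{-z-1}R/(kn),\,6nR/\sqrt\eps]$.
\item The step lengths are $2^j\eps a/c$ for $1\le2^j\le c^2/\eps$. Here $c$, and then $C$, are large enough in terms of $z$.
\end{itemize}
The running time is bounded as before. It remains to define correct tables and to prove Lemma~\ref{lem:drift}.

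\emph{Scales.} For a nonempty outer part $T_i$ and $u>0$, define
\[
m_i^z=\avg_{p\in T_i}(d_p^*)^z+\frac G{kn},\qquad A_i(u)=\frac{m_i^z}{\avg_{p\in T_i}(d_p^*+u)^{z-1}} .
\]
As in~\eqref{eq:range}, we have $(R/4)^z\le(\frac34R^*)^z\le G\le nR^z$, so $R/(4kn)\le m_i\le3nR$. The function $A_i$ is continuous and decreasing, so there is a unique $s_i>0$ with $s_i=\sqrt\eps A_i(s_i)$. This equation gives $s_i^z\le\sqrt\eps\,m_i^z$, so $s_i\le m_i$. Consequently $\avg(d_p^*+s_i)^{z-1}\le(2m_i)^{z-1}$, and $s_i\ge2^{1-z}\sqrt\eps\,m_i$. Call a table correct if $s_i\le\sqrt\eps\,a_i\le2s_i$ for every nonempty $T_i$. The bounds above show that a correct table exists.

\emph{A badly served part.} We give each $p\in U$ a weight $w_p$. In an inner part, let $w_p=v_p$. In an outer part, let $zw_p$ be the slope of the secant of $\phi$ between $\hat y_p$ and $d_p^*$, or of the tangent if these coincide. For an outer client $p\in T_i$, put $M_p=\max\{\hat y_p,d_p^*\}-r$. Then $M_p^{z-1}/z\le w_p\le M_p^{z-1}$. With $\rho_0=\dist(o_i,X)$, we also have
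\[
d_p^*+\rho_0\ \ge\ M_p\ \ge\ \tfrac34\max\{d_p/2,d_p^*\}\ \ge\ \tfrac3{16}(d_p^*+\rho_0).
\]
Hence $w_p\asymp(d_p^*+\rho_0)^{z-1}$ on $T_i$, and $w_p\ge v_p/z$ on all of $S$.

Since $X$ is bad and $\phi$ is convex,
\[
0<\sum_{p\in P}\bigl(\phi(\hat y_p)-\phi(d_p^*)\bigr)\le z\sum_{p\in U}w_p(\hat y_p-d_p^*).
\]
So $Y=\sum_{p\in U}w_py_p$ exceeds $(1+\eps)\sum_{p\in U}w_pd_p^*$, and $Y\ge Z/z$. Thus some part $T\subseteq C_i$ satisfies~\eqref{eq:guilty} with all sums weighted by $w$. From now on $\Gamma$ and $\Lambda$ are $w$-weighted averages over $T$. Properties (d) and (e) hold as before, and (c) becomes $w(T)\Gamma\gtrsim\eps Z/k$.

If $T$ is an inner part, then (a) and (b) hold for $a=4r$ with weighted averages, and $\mu(p)=w_pd_p/Z$ on $T$. The argument of Section~\ref{sec:drift} then applies with $w$ in place of the counting measure.

Now let $T=T_i$, and write $m=m_i$, $A=A_i$, $a=a_i$ and $s=\sqrt\eps\,a$. Then $\sqrt\eps\,m\lesssim s\le2m$. The weighted form of~\eqref{eq:guilty} gives
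\[
w(T)\Gamma\gtrsim\eps\Bigl(\sum_{p\in T}(d_p^*)^z+\frac Gk\Bigr)\ge\eps|T|m^z,\qquad\text{and hence}\qquad\Gamma\gtrsim\eps A(\rho_0).
\]
We go through the three cases, with the thresholds $8a,4a,2a$ replaced by $8m,4m,2m$.

\emph{Case 1.} Reducing the distance from above $8m$ to at most $4m$ gives $\Delta\gtrsim\sqrt\eps$. If $\rho_0\le4m$, a copy does this. Otherwise, at least half of the clients $p\in T$ have $d_p^*\le2m$. Each of them has $d_p>\rho_0/2>d_p^*\ge4r$, so $p\in S$ and $v_pd_p\gtrsim\rho_0^z$. Since $w(T)\Gamma\le w(T)\rho_0\lesssim|T|\rho_0^z$, their $\mu$-measure is $\gtrsim\eps/k$, as required.

\emph{Case 2.} We need $\omega\lesssim1/\sqrt\eps$. We have $t\le8m/s\lesssim1/\sqrt\eps$. If $\rho_0>s_i$, then $t\ge\frac12$. Otherwise $\rho\ge\Gamma\gtrsim\eps A(s_i)=\sqrt\eps\,s_i$, so $t\gtrsim\sqrt\eps$.

\emph{Case 3.} Here $\rho/2<\rho_0\le\rho\le8m$. So $\Gamma\gtrsim\eps A(\rho)$, and the weighted average of $d_p^*+\rho$ is $\lesssim A(\rho)$. Jensen's inequality gives $\Lambda\gtrsim\eps A(\rho)+\rho^2/A(\rho)$. If $\rho\le s_i$, then $A(\rho)\ge a/2$ and $\rho^2\le\eps a^2$. If $\rho>s_i$, then $A(\rho)\le a$ and $\rho^2\ge\eps a^2/4$. In both cases $\Lambda\gtrsim\eps a+\rho^2/a$, which is~\eqref{eq:Lambda} up to a constant.

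Inequality~\eqref{eq:W} becomes $\sum_{p\in W}w_pe_p\gtrsim\eps Z/k$. Claim~\ref{cl:witness} does not involve the weights, so it remains true. It gives $d_p>\frac{12}5r$ for $p\in W$. Hence $\hat y_p-r\ge d_p/12$, and $v_p\gtrsim(d_p^*+\rho)^{z-1}\gtrsim w_p$. Thus~\eqref{eq:mass} and~\eqref{eq:theta} hold up to constants. Since $\eps a\lesssim\ell_p\le8m\lesssim a$, the required step is available. The final calculation of Section~\ref{sec:drift} uses nothing else.
\end{proof}

\subsection{Finite metrics of bounded scatter dimension}

Here we use the requests of~\cite{Abbasi,GI}, and replace sampling by a small hitting set.

\begin{proof}[Proof of Theorem~\ref{thm:scatter}]
We use the initialization and the scale tables of Section~\ref{sec:description}. A correct table exists by the first part of the proof of Lemma~\ref{lem:time}, which holds in any metric. Let $\eta=\eps/40$ and $\xi=\eps/1000$. For a scale $a$, let $\mathcal R_a$ consist of the numbers $\xi a(1+\xi)^j$, $j=0,1,\dots$, up to the first one that is at least $a/\xi$. Then $|\mathcal R_a|=O(\eps^{-1}\log(2/\eps))$. For $0\le u\le a/\xi$, let $[u]_a$ be the least element of $\mathcal R_a$ that is at least $u$. Thus $[u]_a\le(1+\xi)u+\xi a$. Given $X$ and a facility $o$, define
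\[
W(o,a)=\bigl\{p\in S:\ \dist(p,o)\le a/\xi\ \text{ and }\ d_p>(1+\eta)[\dist(p,o)]_a\bigr\}.
\]

We first show that, if the table is correct and $X$ is bad, then the index $i$ and scale $a$ of Lemma~\ref{lem:part} satisfy
\begin{equation}\label{eq:heavy}
\mu(W(o_i,a))\ge\eps/(16k).
\end{equation}
To see this, we bound the contribution of $T\setminus W(o_i,a)$ to $|T|\Gamma=\sum_{p\in T}(y_p-d_p^*)$.
\begin{itemize}
\item By (d), clients outside $S$ contribute at most $0$.
\item By (a), at most $\xi|T|$ clients have $d_p^*>a/\xi$. By (e), each contributes at most $\rho_0$. Averaging $\rho_0\le y_p+d_p^*$ over $T$ gives $\rho_0\le\Gamma+2a\le33\Gamma/\eps$. So these clients contribute at most $0.033|T|\Gamma$.
\item Each remaining client contributes at most $(\eta+2\xi)d_p^*+2\xi a$. By (a) and (b), their total is at most $(\eta+4\xi)a|T|\le0.464|T|\Gamma$.
\end{itemize}
Hence the sum of $d_p$ over $W(o_i,a)$ is at least $|T|\Gamma/2$, and~\eqref{eq:heavy} follows from (c).

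For each table, the algorithm explores a search tree. A node consists of a solution $X$ and request sets $Q_1,\dots,Q_k$. At the root, $X=X_0$ and all $Q_i$ are empty. At a node, consider those of the at most $2k|\F|$ sets $W(o,a)$ whose measure is at least $\eps/(16k)$. In any collection of such sets, some client lies in an $\eps/(16k)$ fraction. So the greedy algorithm finds a set $H$ of $O(\frac k\eps\log(k|\F|))$ clients that meets all of them.

We branch over all $i\in[k]$, all $p\in H$, both scales $a$ of $i$, and all $\delta\in\mathcal R_a$ with $d_p>(1+\eta)\delta$. In each branch we add $(p,\delta)$ to $Q_i$ and set $x_i\gets\mathcal C(Q_i,\eta/2)$. We abandon the branch if $\mathcal C$ fails. The output is the solution with the least $\cost_{r'}$ among all nodes of all trees.

Along any branch, the requests added to $Q_i$ and the centers they replace form a $(\mathcal C,\eta)$-scattering. It uses $O(\eps^{-1}\log(2/\eps))$ distinct radii, so the depth of the tree is $O(L)$. Each node has $L^{O(1)}\log|\mathcal I|$ children. By~\eqref{eq:log}, the total running time is $L^{O(L)}|\mathcal I|^{O(1)}$.

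Finally, take a correct table. Call a node \emph{consistent} if $\dist(p,o_i)\le\delta$ for all $i$ and all $(p,\delta)\in Q_i$. The root is consistent. At a consistent node with a bad solution, \eqref{eq:heavy} gives a client $p\in H\cap W(o_i,a)$. The request $(p,[\dist(p,o_i)]_a)$ leads to a consistent child, at which $\mathcal C$ cannot fail. Since the tree is finite, some node holds a solution that is not bad.
\end{proof}

\section{Lower Bound}

We prove Theorem~\ref{thm:lower} by way of a labeling problem. An instance consists of a finite set $V$ of elements, the label set $[k]$, and a family of \emph{tests} $(L,U,t)$. Here $\emptyset\ne L\subseteq[k]$, $U\subseteq V$, $|L|,|U|\le3$, and $t\in\{0,1,2\}$. A labeling $\pi:V\to[k]$ \emph{passes} the test if $|\pi^{-1}(a)\cap U|\le t$ for some $a\in L$. It is \emph{valid} if it passes all tests, and \emph{$m$-balanced} if it uses each label at most $m$ times.

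Our reduction has several precursors. Megiddo~\cite{Meg} encoded satisfiability in high-dimensional \textsc{$2$-Center}. Packing $\log k$ bits into one choice is the usual source of $k^{\Omega(k)}$ lower bounds~\cite{LMS}. Centers that consist of a label vector plus a uniform vector on chosen elements appear in the \kmeans{} reductions of~\cite{CKSS,KM}.

\begin{lemma}\label{lem:sat}
Let $k\ge2$ and $m\ge1$ be integers. Given a 3-CNF formula with $N\le\frac1{50}km\log k$ variables, one can construct at most $2^k$ labeling instances, each in time $\poly(km)$, with the following properties. If the formula is satisfiable, then one of them has a valid $m$-balanced labeling. Otherwise none of them has a valid labeling.
\end{lemma}
\begin{proof}
The test $(\{a\},\{v\},0)$ forbids the label $a$ for the element $v$.

Suppose first that $k<12$, so that $N\le m$. Let $V$ be the set of literals, and forbid all labels other than $1$ (true) and $2$ (false). For each variable $x$, add the tests $(\{1\},\{x,\bar x\},1)$ and $(\{2\},\{x,\bar x\},1)$. For each clause $U$, add $(\{2\},U,|U|-1)$. The valid labelings are exactly the satisfying assignments, and they are all $m$-balanced.

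Now let $k\ge12$. Put $b=\lfloor\log(k/6)\rfloor$, $h=\lfloor k/3\rfloor$ and $n'=m\lfloor k/6\rfloor$. Since $b\ge\frac15\log k$ and $\lfloor k/6\rfloor\ge k/9$, we have $N\le bn'$. After adding dummy variables, split the variables into $n'$ groups of size $b$. A \emph{value} for a group is an element of $\{0,1\}^b$.

We build one instance for each map $\sigma:[h]\to\{0,1\}^b$ that is nondecreasing in lexicographic order. There are at most $2^{h+2^b}\le2^k$ such maps. Let $V=[3]\times[n']$, and identify $3h$ of the labels with $[3]\times[h]$. For the element $(j,g)$, forbid every label that is not of the form $(j,c)$. Giving it the label $(j,c)$ proposes the value $\sigma(c)$ for the group $g$.

Consider groups $g_1,g_2,g_3$ and indices $c_1,c_2,c_3\in[h]$, not necessarily distinct. If the three proposals ``$g_j$ has value $\sigma(c_j)$'' contradict each other or falsify a clause, add the test
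\[
\bigl(\{(j,c_j):j\in[3]\},\ \{(j,g_j):j\in[3]\},\ 0\bigr).
\]
A labeling without forbidden labels fails this test exactly when $\pi(j,g_j)=(j,c_j)$ for all three $j$. So in a valid labeling the three copies of each group propose the same value, and these values satisfy the formula.

Conversely, take a satisfying assignment in which $n_\tau$ groups have the value $\tau$. Then $\sum_\tau\lceil n_\tau/m\rceil\le n'/m+2^b\le h$. So some $\sigma$ takes each value $\tau$ at least $\lceil n_\tau/m\rceil$ times. We can then choose $c:[n']\to[h]$ such that $\sigma(c(g))$ is the value of $g$ and each index is used at most $m$ times. The labeling $\pi(j,g)=(j,c(g))$ is valid and $m$-balanced.
\end{proof}

\begin{lemma}\label{lem:geometry}
Given a labeling instance and an integer $m\ge1$, one can construct in polynomial time a set $P$ of rational points and a rational number $r$ with the following properties.
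\begin{enumerate}
\item If a valid $m$-balanced labeling exists, then $k$ balls of radius $r$ cover $P$.
\item If $k$ balls of radius $(1+10^{-5}/m)r$ cover $P$, then a valid labeling exists.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=1/(100m)$ and $\gamma=\eta/100$. We use orthonormal coordinate vectors $f_a$ for $a\in[k]$, $e_v$ for $v\in V$, and $u$. Put $c_a=\frac34f_a$. There are three kinds of points.
\begin{itemize}
\item The \emph{anchors} of a label $a$ are the points $c_a+\xi$, where $\xi$ ranges over
\[
\Xi_a=\{f_a,u,-u\}\cup\{-f_b:b\ne a\}\cup\{e_v:v\in V\}.
\]
\item An element $v$ gives the point $p_v=\frac14e_v+hu$, where $h=\sqrt{3/8+\eta/2}$. Thus $\|p_v-c_a\|^2=1+\eta/2$ for every $a$.
\item A test $(L,U,t)$ gives the point $q=\frac1{|L|}\sum_{a\in L}c_a-\frac14\sum_{v\in U}e_v+h_qu$. We choose $h_q\in[0,1]$ so that $\|q-c_a\|^2=1-t\eta/2$ for all $a\in L$. This is possible because the other coordinates contribute $\frac9{16}(1-\frac1{|L|})+\frac{|U|}{16}\le\frac9{16}$. For $a\notin L$, the squared distance is larger by $\frac9{8|L|}\ge\frac38$.
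\end{itemize}
For a center $x_a=c_a+w_a$ and any point $p$,
\begin{equation}\label{eq:expand}
\|p-x_a\|^2=\|p-c_a\|^2-2\langle p-c_a,w_a\rangle+\|w_a\|^2 .
\end{equation}

\emph{Completeness.} Given a valid $m$-balanced labeling $\pi$, let $w_a=\eta\sum_{v\in\pi^{-1}(a)}e_v$. Then $\|w_a\|^2\le m\eta^2=\gamma$. Assign each anchor to its own label, $p_v$ to $\pi(v)$, and each test point to a label $a\in L$ with $|\pi^{-1}(a)\cap U|\le t$. In each case the first two terms in~\eqref{eq:expand} sum to at most $1$. So the radius $\sqrt{1+\gamma}$ suffices.

\emph{Soundness.} Suppose that $k$ balls of radius $\sqrt{1+2\gamma}$ cover all points. For $b\ne a$ and $\xi\in\Xi_a$ we have $\langle\xi,f_a\rangle\ge0\ge\langle\xi,f_b\rangle$. Hence
\[
\|(c_a+\xi)-(c_b+f_b)\|^2\ge\tfrac9{16}+\tfrac{49}{16}+1>4(1+2\gamma).
\]
So the $k$ points $c_a+f_a$ lie in different balls, and the ball that contains $c_a+f_a$ contains all anchors of $a$. Write its center as $x_a=c_a+w_a$. By~\eqref{eq:expand}, every point $p$ in this ball satisfies
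\begin{equation}\label{eq:linear}
\langle p-c_a,w_a\rangle\ge\tfrac12\bigl(\|p-c_a\|^2-1\bigr)-\gamma .
\end{equation}
In particular, $\langle\xi,w_a\rangle\ge-\gamma$ for all $\xi\in\Xi_a$. Adding~\eqref{eq:expand} for the two anchors $c_a\pm u$ gives $\|w_a\|^2\le2\gamma$.

Let $\pi(v)$ be the label $a$ of a ball that contains $p_v$. We have $p_v-c_a=\frac14e_v+hu-\frac34f_a$, and the last two terms each contribute at most $\gamma$ to the inner product with $w_a$. So~\eqref{eq:linear} gives $\langle e_v,w_a\rangle\ge\eta-12\gamma$.

Now consider a test $(L,U,t)$, and let its point $q$ lie in the ball $a$. Then $a\in L$, since otherwise $\|q-x_a\|\ge\sqrt{11/8-\eta}-\sqrt{2\gamma}>1.1$. The vector $q-c_a+\frac14\sum_{v\in U}e_v$ is a nonnegative combination of $u$, $-f_a$ and the $f_b$ with $b\ne a$. Its coefficients sum to at most $\frac52$, so its inner product with $w_a$ is at most $\frac52\gamma$. Thus~\eqref{eq:linear} gives
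\[
\sum_{v\in U}\langle e_v,w_a\rangle\le t\eta+14\gamma .
\]
If more than $t$ elements of $U$ had the label $a$, this sum would be at least $(t+1)\eta-36\gamma=t\eta+64\gamma$. So $\pi$ passes the test, and $\pi$ is valid.

\emph{Rounding.} Only the $u$-coordinates can be irrational. Round them with error at most $\gamma/10$, and put $r=1+0.6\gamma$. Then $\sqrt{1+\gamma}+\gamma/10\le r$ and $(1+\gamma/10)r+\gamma/10\le\sqrt{1+2\gamma}$. As $\gamma/10=10^{-5}/m$, both properties follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a 3-CNF formula with $N$ variables, where $N$ is large. Choose $k$, $m$ and $\eps$ such that
\[
50N\le km\log k\le200N\qquad\text{and}\qquad m=\lfloor10^{-5}/\eps\rfloor\ge1 .
\]
This is possible for every fixed $k\ge2$, by varying $\eps$. It is also possible for every fixed $\eps\le10^{-5}$, by varying $k$. In either case $k=O(N/\log N)$.

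Lemmas~\ref{lem:sat} and~\ref{lem:geometry} give $2^{o(N)}$ Euclidean instances of size $\poly(N)$. If the formula is satisfiable, then one of them has $\OPT_r=0$. Otherwise none has a solution with $\cost_{(1+\eps)r}(X)=0$. So we can decide the formula by running the assumed algorithm on each instance, within its time bound, and checking the output. Since $1/\eps\le2\cdot10^5m$, this takes time $2^{4\cdot10^7cN+o(N)}$. For small enough $c$, this contradicts ETH.
\end{proof}

The same proof excludes randomized algorithms under the randomized version of ETH.

\section{Conclusion}

Under ETH, the parameter dependence of bicriteria approximation for Euclidean \hyb{} is $k^{\Theta(k/\eps)}$, and it is attained deterministically in almost linear time. The upper bound also holds for \kmed{} and \kmeans{}.

Several questions remain. Our lower bound uses instances of cost zero, so it does not show that the factor $\log k$ in the exponent is needed for \kmed{} or \kmeans{}. Theorem~\ref{thm:scatter} needs an explicit finite set of facilities, and we do not know whether its dependence on $\eps$ and $\lambda$ is optimal. Finally, it would be interesting to apply kernel potentials to arbitrary monotone norms, and to clustering with capacity or fairness constraints.

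\end{document}
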